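# Dirichlet random walks with arbitrary parameters

Claude

*Autonomous unpublished manuscript*

Keywords: Dirichlet random walks; random flights; asymmetric distributions; hyperuniform random walks; Stieltjes transform; Gegenbauer functions

**Abstract**

A Dirichlet random walk in $\mathbb R^d$ $(d\ge2)$ has $n$ steps, with independent uniform directions and with lengths which follow a Dirichlet law of parameters $q_1,\dots,q_n$. Its endpoint density is known for two steps and, for longer walks, for a few special parameters. We obtain this density for every $d$, every $n$ and all positive $q_i$, as a geometrically convergent series with explicit coefficients. In odd dimensions the series reduces to a finite sum of Gauss hypergeometric functions when no $q_i$ is an integer. We then determine all Dirichlet walks which are hyperuniform, that is, whose endpoint is distributed as the projection of a uniform point of a sphere of higher dimension. Besides the two known infinite families, there are exactly four such walks. Two of them, the three-step walks in $\mathbb R^3$ with parameters $(1/3,2/3,2/3)$ and $(1/3,2/3,4/3)$, end uniformly in the unit ball.

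## 1. Introduction

Pearson's random walk [1] consists of steps of equal length taken in independent uniform directions. When the walker is a particle which moves at constant speed and is scattered at random instants, the step lengths are random but their sum is fixed by the observation time [2-3]. For Poissonian scattering with a given number of collisions, the normalized lengths are uniform on a simplex. Gamma distributed flight times lead more generally to Dirichlet distributed lengths [4-9].

*1.1 Dirichlet random walks of $n$ steps*

The walk $W(d,n,\boldsymbol q)$, with $d\ge2$, $n\ge2$ and $\boldsymbol q=(q_1,\dots,q_n)$, $q_i>0$, ends at

$$\boldsymbol R=\sum_{i=1}^nL_i\boldsymbol U_i \tag{1}$$

The $\boldsymbol U_i$ are independent and uniform on the unit sphere of $\mathbb R^d$. The lengths are independent of them, sum to 1, and have a probability density function (pdf) proportional to $\prod_i l_i^{q_i-1}$. The order of the $q_i$ is irrelevant.

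The walk is hyperuniform of type $k>d$ if $R=\|\boldsymbol R\|$ satisfies $R^2\sim Be(d/2,(k-d)/2)$. For an integer $k$, this is the law obtained by projecting a uniform point of the unit sphere of $\mathbb R^k$ onto $\mathbb R^d$. As in [8], we allow $k$ to be real. The case $k=d+2$ is the uniform law on the unit ball. Le Caër [4] found two hyperuniform families (see also [6,8]):

$$\begin{cases}\boldsymbol q=(q,\dots,q)\ \text{or}\ (q+1,q,\dots,q),\quad q=d-1, & k=n(d-1)+1\quad(d\ge2)\\ \boldsymbol q=(q,\dots,q)\ \text{or}\ (q+1,q,\dots,q),\quad q=d/2-1, & k=n(d-2)+2\quad(d\ge3)\end{cases}\tag{2}$$

He proved that there are no others when all the $q_i$ are equal. Letac and Piccioni [8] gave another proof of this partial converse. They also reduced the question for unequal parameters to a hypergeometric identity, which they solved in the symmetric case. Hyperuniform two-step walks with other length distributions are studied in [10].

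For arbitrary $n$, the pdf of $R$ has also been obtained for $q_i\equiv d$ [5,8], for $q_i\equiv1$ with $d$ even [8], and for some generalized Dirichlet laws [7]. For two steps, Le Caër [9] gave it for $\boldsymbol q=(q+s,q)$, where $s$ is a non-negative integer, and Proposition 14 of [8] gives the Mellin transform of $1-R^2$ for any $(q_1,q_2)$. A recent paper [11] describes the case of more than two steps as very difficult in general and studies the limit $d\to\infty$.

*1.2 The focus on arbitrary parameters*

We remove both restrictions of [9], on the number of steps and on the parameters. First, the pdf of $R$ is obtained for all $(d,n,\boldsymbol q)$ in section 3 (eq. 12). Second, hyperuniformity is expressed as a factorization of Gegenbauer functions (section 4). Last, this factorization problem is solved completely (section 5). The list in eq. 2 turns out to miss exactly four walks, which to our knowledge are new.

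Our starting point is the Stieltjes transform used by Letac and Piccioni [8]. Inverting such a transform is a classical way to study Dirichlet means [12-13], and inversion by a loop integral goes back to Sumner [14]. Guéneau, Majumdar and Schehr [15] recently combined a one-dimensional inversion with an Abel inversion to obtain the radial law of a trapped run-and-tumble particle, which is a Dirichlet walk with infinitely many steps. We follow the same two stages and show that, for finite $n$, both can be performed term by term.

## 2. Notations

Means are written $\langle\cdot\rangle$, $Be(\alpha,\beta)$ is the beta law, $B(\alpha,\beta)$ is the beta function and $\mathbb N=\{0,1,2,\dots\}$. The sum of the first two steps has a density in $\mathbb R^d$, hence so does $\boldsymbol R$. We denote the pdf of $R$ by $P(r)$ and set

$$\nu=\frac{d-1}2,\qquad Q=\sum_{i=1}^nq_i,\qquad v=\frac{1-r}2\tag{3}$$

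The representation of the $L_i$ by independent gamma variables gives the classical identity (see [8])

$$\Big\langle\Big(\sum_if_iL_i\Big)^{-Q}\Big\rangle=\prod_if_i^{-q_i}\qquad(f_i>0)\tag{4}$$

The first coordinate of $\boldsymbol U_i$ is $1-2Z_i$, with $Z_i\sim Be(\nu,\nu)$. That of $\boldsymbol R$ is thus $R_1=1-2V$, with $V=\sum_iL_iZ_i$. We apply eq. 4 to $f_i=t+Z_i$ and use Euler's integral:

$$M(t)=\big\langle(t+V)^{-Q}\big\rangle=\prod_{i=1}^nm_{q_i}(t),\qquad m_q(t)=\big\langle(t+Z_1)^{-q}\big\rangle=t^{-q}\,{}_2F_1(q,\nu;2\nu;-1/t)\tag{5}$$

By analytic continuation this holds for $|\arg t|<\pi$. All powers and logarithms take their principal values.

We shall use a quadratic transformation (eq. 15.3.19 of [16], combined with Pfaff's transformation), valid for $0<s\le1$:

$$\begin{aligned}{}_2F_1\Big(\frac\alpha2,\frac{\alpha+1}2;\gamma;1-s^2\Big)&=s^{-\alpha}\,{}_2F_1\Big(\alpha,2\gamma-1-\alpha;\gamma;\frac{s-1}{2s}\Big)\\&=s^{\gamma-\alpha-1}\Big(\frac{1+s}2\Big)^{1-\gamma}{}_2F_1\Big(\gamma-\alpha,\alpha+1-\gamma;\gamma;\frac{s-1}{2s}\Big)\end{aligned}\tag{6}$$

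## 3. The endpoint density of $W(d,n,\boldsymbol q)$

*3.1 Expansion of the transform*

For $0<\operatorname{Re}a<\min(q,\nu)$, Barnes' integral (eq. 15.6.6 of [17]) reads

$$t^qm_q(t)=\frac{\Gamma(2\nu)}{\Gamma(q)\Gamma(\nu)}\,\frac1{2\pi i}\int\frac{\Gamma(a)\Gamma(q-a)\Gamma(\nu-a)}{\Gamma(2\nu-a)}\,t^a\,da\tag{7}$$

Summing over the poles $a\in(q+\mathbb N)\cup(\nu+\mathbb N)$ gives the classical connection formulas (section 15.8 of [17]), which converge absolutely for $|t|<1$. If $q-\nu$ is not an integer,

$$\begin{cases}t^qm_q(t)=t^qg_q(t)+t^\nu h_q(t)\\[2pt] g_q(t)=\dfrac{B(\nu,\nu-q)}{B(\nu,\nu)}\,{}_2F_1(q,q+1-2\nu;q+1-\nu;-t)\\[8pt] h_q(t)=\dfrac{B(\nu,q-\nu)}{B(\nu,\nu)}\,{}_2F_1(\nu,1-\nu;\nu+1-q;-t)\end{cases}\tag{8}$$

If $q-\nu$ is an integer, the terms of eq. 8 with exponents $a<\max(q,\nu)$ are unchanged. Each $a\in\max(q,\nu)+\mathbb N$ is then a pole of order at most two, and contributes

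$$(-1)^{q-\nu+1}\frac{\Gamma(2\nu)}{\Gamma(q)\Gamma(\nu)}\,\frac{\partial}{\partial a}\left[\frac{\Gamma(a)\,t^a}{\Gamma(2\nu-a)\Gamma(1+a-q)\Gamma(1+a-\nu)}\right]\tag{9}$$

Multiplying these $n$ expansions defines coefficients $c_{a,j}$:

$$t^QM(t)=\sum_a\sum_{j=0}^nc_{a,j}\,t^a(\ln t)^j\tag{10}$$

Each $c_{a,j}$ is a finite sum of products of the coefficients in eqs 8 and 9, and $\sum|c_{a,j}|\rho^a<\infty$ for $0<\rho<1$. The exponents $a$ lie in the progressions $e_A+\mathbb N$, where $A$ runs over the subsets of $\{1,\dots,n\}$ and

$$e_A=(n-|A|)\nu+\sum_{i\in A}q_i$$

*3.2 The density*

We define

$$K(a,r)=\frac{v^{a-\nu-1}}{\Gamma(Q-a)\Gamma(a-\nu)}\;{}_2F_1\Big(\nu,1-\nu;a-\nu;-\frac vr\Big)\tag{11}$$

which is an entire function of $a$. The first main result is that, **for all $d\ge2$, $n\ge2$, $q_i>0$ and $0<r<1$,**

$$\boxed{P(r)=\frac{\Gamma(Q)\Gamma(\nu)}{2\,\Gamma(2\nu)}\;r^\nu\sum_{a,j}c_{a,j}\,\frac{\partial^jK}{\partial a^j}(a,r)}\tag{12}$$

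The series converges absolutely. Its terms are $O(\rho^a)$ for every $\rho>v$, and $v<1/2$.

When no $q_i-\nu$ is an integer, no derivative occurs and eq. 12 becomes

$$\begin{cases}P(r)=\dfrac{\Gamma(Q)\Gamma(\nu)}{2\,\Gamma(2\nu)}\,r^\nu\displaystyle\sum_{A\ne\{1,\dots,n\}}\ \sum_{p\ge0}C_{A,p}\,K(e_A+p,r)\\[12pt]\displaystyle\sum_{p\ge0}C_{A,p}\,t^p=\prod_{i\in A}g_{q_i}(t)\prod_{i\notin A}h_{q_i}(t)\end{cases}\tag{13}$$

The full set is omitted because $K(a,r)=0$ for $a\in Q+\mathbb N$.

To prove eq. 12, we first invert eq. 5. Appendix A shows that the pdf of $V$ is

$$f_V(u)=\Gamma(Q)\sum_{a,j}c_{a,j}\frac{\partial^j}{\partial a^j}\left[\frac{u^{a-1}}{\Gamma(Q-a)\Gamma(a)}\right]\qquad(0<u<1)\tag{14}$$

Only exponents $a>\nu$ contribute to eqs 12 and 14. Indeed, all exponents of the $n\ge2$ factors are positive. A term with $a\le\nu$ can therefore only come from factors whose exponents are all smaller than $\nu$. These exponents lie in $q_i+\mathbb N$ and carry no logarithm. Then $j=0$ and $a\in Q+\mathbb N$, so that $1/\Gamma(Q-a)=0$.

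By isotropy, $R_1$ is distributed as $R(1-2Z)$, with $Z\sim Be(\nu,\nu)$ independent of $R$. For $0<x<1$ this gives

$$f_V\Big(\frac{1-x}2\Big)=\frac{4^{1-\nu}}{B(\nu,\nu)}\int_x^1P(r)\,r^{1-2\nu}(r^2-x^2)^{\nu-1}dr\tag{15}$$

In the variable $h=1-r^2$, the right-hand side is a Riemann-Liouville integral of order $\nu$, and this operator is injective on integrable functions. It is therefore enough to show that the series of eq. 12 satisfies eq. 15.

Eq. 6, with $\alpha=a-1$, $\gamma=a-\nu$ and $s=r$, gives

$$r^{-\nu}K(a,r)=\frac{(h/4)^{a-\nu-1}}{\Gamma(Q-a)\Gamma(a-\nu)}\,{}_2F_1\Big(\frac{a-1}2,\frac a2;a-\nu;h\Big)\tag{16}$$

For $\operatorname{Re}a>\nu$, integration of order $\nu$ changes $h^{a-\nu-1+p}/\Gamma(a-\nu+p)$ into $H^{a-1+p}/\Gamma(a+p)$, where $H=1-x^2$. It thus replaces the third parameter $a-\nu$ by $a$. By eq. 6 again, ${}_2F_1(\frac{a-1}2,\frac a2;a;H)=(\frac{1+x}2)^{1-a}$. Hence

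$$\frac{2\cdot4^{-\nu}}{\Gamma(\nu)}\int_x^1r^{1-\nu}(r^2-x^2)^{\nu-1}K(a,r)\,dr=\frac{((1-x)/2)^{a-1}}{\Gamma(Q-a)\Gamma(a)}\tag{17}$$

Both sides are analytic for $\operatorname{Re}a>\nu$, and the integral may be differentiated in $a$ under the integral sign. Inserting eq. 12 into eq. 15 term by term therefore yields eq. 14.

It remains to justify the termwise integration. Let $r\ge r_0>0$, $|\operatorname{Im}a|\le1$ and $\operatorname{Re}a\to\infty$. The hypergeometric factor of eq. 11 equals

$$\frac{1}{B(\nu,a-2\nu)}\int_0^1u^{\nu-1}(1-u)^{a-2\nu-1}\Big(1+\frac{uv}r\Big)^{\nu-1}du$$

and is uniformly bounded. By the reflection formula and Stirling's formula, $1/(\Gamma(Q-a)\Gamma(a-\nu))=O(|a|^{\nu+1-Q})$. Cauchy's estimates then give

$$\partial_a^jK=O\big(a^{\nu+1-Q}\,v^{a-\nu-2}\big)$$

for large real $a$. The tail of eq. 12 thus converges uniformly on $[r_0,1)$, at the stated rate. Its finitely many other terms are integrable at $r=1$ because $a>\nu$. This proves eq. 12.

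*3.3 Odd dimensions*

Let $\nu$ be an integer and suppose that no $q_i$ is an integer. Then $h_q$ is a polynomial. By Euler's transformation, $g_q$ is a multiple of $(1+t)^{\nu-q}\,{}_2F_1(1-\nu,\nu;q+1-\nu;-t)$, whose last factor is also a polynomial. Thus $t^QM(t)$ is a finite linear combination of functions $t^e(1+t)^{-b}$.

We expand the binomial and use $1/\Gamma(Q-e-p)=(-1)^p(1+e-Q)_p/\Gamma(Q-e)$, where $(\cdot)_p$ is the Pochhammer symbol. By eq. 14, $f_V(u)$ is the same finite combination of the functions

$$\frac{\Gamma(Q)\,u^{e-1}}{\Gamma(Q-e)\Gamma(e)}\,{}_2F_1(b,1+e-Q;e;u)\tag{18}$$

For an integer $\nu$, eq. 15 is inverted by differentiation:

$$P(r)=\frac{\pi^{d/2}r^{d-1}}{\Gamma(d/2)}\Big(-\frac1{2\pi r}\frac d{dr}\Big)^\nu f_V\Big(\frac{1-r}2\Big)$$

Consequently $P(r)$ is a finite sum of Gauss functions with elementary prefactors.

In three dimensions, $m_q(t)=[(1+t)^{1-q}-t^{1-q}]/(1-q)$ for every $q\ne1$, and $P(r)=\frac r2f_V'(v)$. For any $n$ and any parameters different from 1, we obtain

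$$P(r)=\frac{\Gamma(Q)\,r}{2\prod_i(1-q_i)}\sum_{A\ne\{1,\dots,n\}}\frac{(-1)^{n-|A|}\,v^{e_A-2}}{\Gamma(Q-e_A)\Gamma(e_A-1)}\,{}_2F_1(e_A-n,1+e_A-Q;e_A-1;v)\tag{19}$$

As a check, take $\boldsymbol q=(q,q)$ with $q>1$. Eq. 19 gives $P(1^-)=(2q-1)/(q-1)$, in agreement with eq. 13 of [9]. For $q=2$ it gives $P(r)=3r(1-2v)=3r^2$, which is a known uniform walk.

## 4. Hyperuniformity and Gegenbauer functions

*4.1 The factorization problem*

For real $\delta\ge2$ and $q>0$, we consider the Gegenbauer function

$$\Phi_q^{(\delta)}(w)={}_2F_1\Big(q,\delta-1-q;\frac\delta2;\xi\Big),\qquad\xi=\frac{1-w}2\tag{20}$$

It is analytic outside $(-\infty,-1]$, equals 1 at $w=1$, and satisfies

$$(w^2-1)\Phi''+\delta w\,\Phi'=q(q+1-\delta)\,\Phi\tag{21}$$

Let $T_\delta$ have a pdf proportional to $(1-u^2)^{(\delta-3)/2}$ on $(-1,1)$. Its even moments are $(1/2)_p/(\delta/2)_p$. A binomial expansion, followed by eq. 6 with $s=1/\cosh\tau$, gives

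$$\big\langle(\cosh\tau-T_\delta\sinh\tau)^{-q}\big\rangle=\frac{{}_2F_1(\frac q2,\frac{q+1}2;\frac\delta2;\tanh^2\tau)}{\cosh^q\tau}=\Phi_q^{(\delta)}(\cosh\tau)$$

An isotropic law is determined by one of its marginals, so the walk is hyperuniform of type $k$ if and only if $R_1$ is distributed as $T_k$. Moreover, $\langle(\cosh\tau-R_1\sinh\tau)^{-Q}\rangle$ determines all the moments of $R_1$. By eq. 4, hyperuniformity is thus equivalent to

$$\prod_{i=1}^n\Phi_{q_i}^{(d)}(w)=\Phi_Q^{(k)}(w)\tag{22}$$

This is Corollary 8 of [8], written in another variable. Its advantage is that it can be continued from $w\ge1$ to $-1<w\le1$, where zeros and the singularity at $w=-1$ become visible.

*4.2 Polynomial and singular functions*

If $N=q-(\delta-1)\in\mathbb N$, then $\Phi_q^{(\delta)}$ is a Gegenbauer polynomial of degree $N$. It has the parity of $N$ and $N$ simple zeros in $(-1,1)$. For $N=0,1,2,3$ it is

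$$1,\qquad w,\qquad\frac{(\delta+1)w^2-1}\delta,\qquad\frac{w\,[(\delta+3)w^2-3]}\delta\tag{23}$$

In all other cases we call the function singular, because it is unbounded as $w\to-1$, that is $\xi\to1$. For $\delta=2$, it is equivalent to $\pi^{-1}\sin(\pi q)\ln\frac1{1-\xi}$. For $\delta>2$, Euler's transformation and Gauss' summation formula give

$$\begin{cases}\Phi_q^{(\delta)}=(1-\xi)^{1-\delta/2}\,\Psi_q^{(\delta)}(\xi),\qquad\Psi_q^{(\delta)}(\xi)={}_2F_1\big(\tfrac\delta2-q,\,q+1-\tfrac\delta2;\tfrac\delta2;\xi\big)\\[4pt]\Psi_q^{(\delta)}(1)=\dfrac{\Gamma(\delta/2)\Gamma(\delta/2-1)}{\Gamma(q)\Gamma(\delta-1-q)}\neq0\end{cases}\tag{24}$$

In particular, $\Psi_q^{(\delta)}\equiv1$ for $q=\delta/2-1$ and for $q=\delta/2$.

## 5. All hyperuniform Dirichlet random walks

The second main result is the following. **A walk $W(d,n,\boldsymbol q)$ with $d\ge2$ and $n\ge2$ is hyperuniform if and only if, up to the order of its parameters, it belongs to one of the families of eq. 2 or appears in table 1.**

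Table 1: The four exceptional hyperuniform walks.

| $d$ | $n$ | $\boldsymbol q$ | $k$ | $P(r)$ |
|---|---|---|---|---|
| 3 | 3 | $(1/3,\,2/3,\,2/3)$ | 5 | $3r^2$ |
| 3 | 3 | $(1/3,\,2/3,\,4/3)$ | 5 | $3r^2$ |
| 3 | 4 | $(2,2,3,4)$ | 9 | $\frac{105}8r^2(1-r^2)^2$ |
| 2 | 5 | $(1,1,1,2,3)$ | 6 | $4r(1-r^2)$ |

Sufficiency is proved in section 5.1 and necessity in sections 5.2 to 5.5.

*5.1 The listed walks are hyperuniform*

The families of eq. 2 satisfy eq. 22 by eqs 23 and 24. The last two walks of table 1 have $k=3d$ and $Q=k+2$. For them, eq. 22 reads

$$w\cdot\frac{(d+1)w^2-1}d=\frac{w\,[(3d+3)w^2-3]}{3d}$$

which is true.

For the first two walks we use eq. 12. Put $y=t^{1/3}$ and $z=(1+t)^{1/3}$. Then $m_{1/3}=\frac32(z^2-y^2)$, $m_{2/3}=3(z-y)$ and $m_{4/3}=3(z-y)/(yz)$. For the first walk,

$$M(t)=\tfrac{27}2(z-y)^2(z^2-y^2)=\tfrac{27}2\,(z^4-2z^3y+2zy^3-y^4)$$

For the second walk, $M(t)$ is the same expression divided by $yz$.

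Terms of $M$ which are analytic at $t=0$ have $a\in Q+\mathbb N$ and do not contribute. What remains of $t^QM$ is $c_2t^2+c_3t^3$, where

$$(Q,c_2,c_3)=\big(\tfrac53,-27,-\tfrac{81}2\big)\quad\text{or}\quad\big(\tfrac73,\tfrac{27}2,\tfrac{81}2\big)$$

In both cases, eq. 12 gives

$$P(r)=\tfrac r2(Q-1)(Q-2)\,[c_2+(Q-3)c_3v]=3r(1-2v)=3r^2$$

*5.2 Walks whose factors are all polynomials*

From now on we assume eq. 22, with $k>d$. Suppose first that all its factors are polynomials, of degrees $N_i=q_i-(d-1)$. Then $\Phi_Q^{(k)}$ is a polynomial of degree $N=\sum N_i$. From $Q=k-1+N$ we get

$$k=n(d-1)+1$$

If $N\le1$, the walk belongs to the first family of eq. 2. We now assume $N\ge2$.

For each polynomial, let $X=\sum_j1/(1-w_j^2)$, the sum running over its positive zeros. We keep the notation $X>0$ for the product. We write $X_o$ for the contribution of the odd factors and $X_e$ for that of the even factors. Appendix B compares four power sums of the zeros on the two sides of eq. 22. It shows that exactly one factor is odd, and that

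$$X=\frac{(N-1)(N+k)}{2k},\qquad X_o=\frac{3d-k}{2d}X,\qquad X_e=\frac{k-d}{2d}X\tag{25}$$

$$\big[(11d-3k)(k+2)-10d^2\big]\,X=(k+2-d)(k+2-5d)\tag{26}$$

Since $X_o\ge0$, we have $k\le3d$. With $k=n(d-1)+1$, only four cases remain.

(a) $n=2$. Eq. 26 reads $(11d+3)X=(d+1)(1-3d)<0$, which is impossible.

(b) $n=4$, $d=2$. Eq. 26 reads $9X=-15$, which is impossible.

(c) $n=3$. Here $k=3d-2$, and eq. 26 gives $X=2d/(2d-9)$. As $X_o>0$ and $X_e>0$, the odd factor has degree at least 3 and some even factor has degree at least 2. Hence $N\ge5$ and $X>2$, so that $5\le d\le8$. For $d=5,6,7,8$, eq. 25 requires respectively

$$(N-1)(N+13)=260,\quad(N-1)(N+16)=128,\quad(N-1)(N+19)=\tfrac{532}5,\quad(N-1)(N+22)=\tfrac{704}7$$

None of these has a positive integer solution.

(d) $(n,d)=(4,3)$ or $(5,2)$. Here $k=3d$, and eq. 26 gives $X=(d+1)/d$, whence $N=3$. Since $X_o=0$, the odd factor has degree 1. The non-zero degrees are therefore 1 and 2, and we obtain the last two walks of table 1.

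*5.3 Walks with a singular factor*

Suppose now that $m\ge1$ factors are singular, and label them $1,\dots,m$. The polynomial factors equal $\pm1$ at $w=-1$, so $\Phi_Q^{(k)}$ is singular too. As $k>2$, it grows like $(1-\xi)^{1-k/2}$. For $d=2$, the left-hand side of eq. 22 only grows like a power of a logarithm. Hence $d\ge3$, and comparing exponents in eq. 24 gives

$$k=m(d-2)+2,\qquad m\ge2\tag{27}$$

The polynomial factors must be constant. Otherwise one of them vanishes at two points $\pm w_0$ of $(-1,1)$, possibly equal. Then $\Phi_Q^{(k)}(w)$ and $\Phi_Q^{(k)}(-w)$ are non-zero solutions of the same equation (eq. 21) on $(-1,1)$, with a common zero. They are therefore proportional, which makes $\Phi_Q^{(k)}$ bounded at $-1$, a contradiction. Thus $q_i=d-1$ for $i>m$, and

$$\prod_{i=1}^m\Psi_{q_i}^{(d)}=\Psi_Q^{(k)}\tag{28}$$

We define

$$\eta_i=\big(\tfrac d2-q_i\big)\big(q_i+1-\tfrac d2\big),\qquad\eta=\big(\tfrac k2-Q\big)\big(Q+1-\tfrac k2\big)$$

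**If $\eta_i=0$ for all $i\le m$, the walk belongs to the second family of eq. 2.** Indeed, eq. 28 then gives $\Psi_Q^{(k)}\equiv1$. Hence $\eta=0$, and $Q-m(d/2-1)$ equals 0 or 1 by eq. 27. On the other hand, this difference equals $j+(n-m)(d-1)$, where $j$ is the number of indices $i\le m$ with $q_i=d/2$. Since $d-1\ge2$, we get $n=m$ and $j\le1$.

*5.4 The case $d\ge4$*

Consider a singular function with parameters $(q,\delta)$, and put $\eta_*=(\delta/2-q)(q+1-\delta/2)$. Its hypergeometric series gives

$$\ln\Psi=\frac{2\eta_*}\delta\,\xi+\frac{4\eta_*(\delta-\eta_*)}{\delta^2(\delta+2)}\,\xi^2+O(\xi^3)\tag{29}$$

Its derivative is $\Psi'=(2\eta_*/\delta)\,{}_2F_1(\frac\delta2-q+1,q+2-\frac\delta2;\frac\delta2+1;\xi)$. Gauss' formula and its logarithmic case (eqs 15.4.20-21 of [17]) give, as $\xi\to1$,

$$\frac{\Psi'}\Psi\to\frac{2\eta_*}{\delta-4}\quad(\delta>4),\qquad\frac{\Psi'}\Psi=(\eta_*+o(1))\ln\frac1{1-\xi}\quad(\delta=4)$$

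We compare the logarithmic derivatives of the two sides of eq. 28. At $\xi=0$ we get $\eta/k=\sum\eta_i/d$. At $\xi=1$, the comparison depends on $d$:

- For $d\ge5$, we get $\eta/(k-4)=\sum\eta_i/(d-4)$, and $k\ne d$.
- For $d=4$, we have $k\ge6$. The right-hand side then has a finite logarithmic derivative, which forces $\sum\eta_i=0$.

In both cases $\eta=\sum\eta_i=0$. The terms in $\xi^2$ of eq. 29 now give $\sum\eta_i^2=0$. By section 5.3, the walk belongs to the second family.

*5.5 The case $d=3$*

Here $k=m+2$. With $\theta_i=|q_i-1|$, the integral representation of section 4.1 gives

$$\Phi_{q_i}^{(3)}(\cosh\tau)=\frac{\sinh\theta_i\tau}{\theta_i\sinh\tau}$$

For a singular factor, $\theta_i$ is not a positive integer. We order the $\theta_i$ so that $\theta_1\le\dots\le\theta_m$ and define the entire function

$$F(\tau)=\prod_{i=1}^m\frac{\sinh\theta_i\tau}{\theta_i}=\sinh^m\tau\;\Phi_Q^{(m+2)}(\cosh\tau)$$

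A factor with $\theta_i=0$ is read as $\tau$. Eq. 21 becomes

$$F''-(m-1)\coth\tau\;F'=E\,F,\qquad E=(Q-1)(Q-m)\tag{30}$$

Any zero of a non-zero entire solution is simple if it lies outside $i\pi\mathbb Z$. It has order exactly $m$ if it lies in $i\pi\mathbb Z$, where the indicial exponents are $0$ and $m$.

We first show that no $\theta_i$ vanishes. If $z\ge1$ of them did, we would have $F=\tau^zF_1$, with $F_1$ a finite sum of exponentials. We multiply eq. 30 by $\sinh\tau$. Since the functions $\tau^je^{\lambda\tau}$ are linearly independent, the coefficient of $\tau^z$ shows that $F_1$ also solves eq. 30. Its order at 0 is $m-z<m$, so $z=m$. But $F=\tau^m$ does not solve eq. 30 for $m\ge2$.

Now put $x=e^{-2\tau}$ and $\Lambda=\sum\theta_i$, and expand

$$\prod_{i=1}^m(1-x^{\theta_i})=\sum_\lambda b_\lambda x^\lambda\tag{31}$$

with $b_\lambda=0$ for exponents which do not occur. Then $F$ is proportional to $\sum b_\lambda e^{(\Lambda-2\lambda)\tau}$. We multiply eq. 30 by $1-x$ and set $\chi(\gamma)=\gamma^2-(m-1)\gamma-E$. This gives

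$$b_\lambda\,\chi(\Lambda-2\lambda)=b_{\lambda-1}\,\chi(2\lambda-2-\Lambda)\tag{32}$$

For $\lambda=0$ we get $\chi(\Lambda)=0$. The other root of $\chi$ is therefore $m-1-\Lambda$.

The smallest positive exponent in eq. 31 is $\theta_1$, and $b_{\theta_1}<0$. As $\theta_1\ne1$, we have $b_{\theta_1-1}=0$. Eq. 32 then gives $\Lambda-2\theta_1=m-1-\Lambda$, that is

$$\theta_2+\dots+\theta_m=\frac{m-1}2\tag{33}$$

Eq. 32 shows in the same way that **no exponent other than $\theta_1$ occurs in eq. 31 strictly between 0 and 1.**

By eq. 33, $\theta_1\le\theta_2\le1/2$. If $\theta_1=1/2$, all the $\theta_i$ equal $1/2$. All the $\eta_i$ then vanish, and the walk belongs to the second family.

Assume $\theta_1<1/2$. If $\theta_2>\theta_1$, only single factors contribute to $x^{\theta_2}$. Then $b_{\theta_2}<0$, which is excluded. Hence $\theta_2=\theta_1$.

Whenever a value $\theta$ is repeated, $i\pi/\theta$ is a multiple zero of $F$. It therefore lies in $i\pi\mathbb Z$ and has order $m$. This means that $1/\theta$ and all the ratios $\theta_j/\theta$ are integers. It follows that only $\theta_1$ is repeated, that $\theta_1=1/\ell$ for an integer $\ell\ge3$, and that every $\theta_j$ is a multiple of $\theta_1$.

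With $y=x^{1/\ell}$, the product in eq. 31 is thus

$$(1-y)^\kappa\prod_{j\in J}(1-y^j)$$

where $\kappa\ge2$ and $J$ is a set of distinct integers $\ge2$.

- The coefficient of $y^2$ is $\binom\kappa2-\mathbf 1_{2\in J}$. It must vanish because $2/\ell<1$. Hence $\kappa=2$ and $2\in J$.
- The coefficient of $y^3$ is then $2-\mathbf 1_{3\in J}\ne0$. Hence $3/\ell\ge1$, that is $\ell=3$.

Thus $(\theta_1,\theta_2,\theta_3)=(1/3,1/3,2/3)$. Any further $\theta_i$ would be at least 1, contrary to eq. 33, so $m=3$.

Finally, $\chi(4/3)=0$ gives $(Q-1)(Q-3)=-8/9$, that is $Q=5/3$ or $Q=7/3$. We have $q_1,q_2\in\{2/3,4/3\}$ and $q_3\in\{1/3,5/3\}$, and any other parameter equals 2. The only choices with these sums are the first two walks of table 1. This completes the classification.

*5.6 Uniform walks*

It is shown in [9] that $(q+1,q,\dots,q)$ and $(q,\dots,q)$ define the same walk once the lengths are symmetrized. With this identification, setting $k=d+2$ leaves exactly six Dirichlet walks which are uniform on the unit ball:

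- in $\mathbb R^2$: $(1,1,1)$;
- in $\mathbb R^3$: $(2,2)$, $(\frac12,\frac12,\frac12)$, $(\frac13,\frac23,\frac23)$ and $(\frac13,\frac23,\frac43)$;
- in $\mathbb R^4$: $(1,1)$.

The three uniform three-step walks of $\mathbb R^3$ are not related by symmetrization. Their permutation invariant moments $\langle L_1L_2L_3\rangle=q_1q_2q_3/(Q)_3$ are respectively $1/105$, $1/110$ and $4/455$. Even for fixed $d$ and $n$, the endpoint law therefore does not determine the symmetrized length distribution.

## 6. Conclusion

First, the pdf of the endpoint distance has been obtained for every Dirichlet random walk (eq. 12). This extends the two-step results of [9] to any number of steps and to any positive parameters. The general expression is a series. It reduces to a finite sum in odd dimensions for non-integer parameters, and in three dimensions for all parameters different from 1 (eq. 19).

Second, the classification of hyperuniform walks, previously known for equal parameters [4,8], has been completed. The two families of eq. 2 are the only solutions for $d\ge4$. There is one further walk in the plane and there are three in $\mathbb R^3$, two of which are uniform on the ball.

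## Appendix A: Inversion of the transform (eq. 14)

Fix $0<u<1$ and let $\mathcal C$ be the circle $t=ue^{i\varphi}$, $-\pi<\varphi<\pi$. The loop integral for the beta function (eq. 5.12.10 of [17]) gives, for $0\le y<u$ and any complex $b$,

$$\frac1{2\pi i}\int_{\mathcal C}(u+t)^Q(t+y)^b\,dt=\frac{\Gamma(Q+1)\,(u-y)^{Q+b+1}}{\Gamma(-b)\Gamma(Q+b+2)}\tag{A.1}$$

For $b=-Q$, the right-hand side is $Q(u-y)$. For $b=-Q$ and $y\ge u$, the integrand is analytic and bounded inside $\mathcal C$, so the integral vanishes.

On $\mathcal C$, for every $y\ge0$, we have $|t+y|\ge u\cos(\varphi/2)=|u+t|/2$. The integrand with $b=-Q$ is thus bounded by $2^Q$. We may set $y=V$ and take the mean under the integral:

$$Q\,\langle\max(u-V,0)\rangle=\frac1{2\pi i}\int_{\mathcal C}(u+t)^QM(t)\,dt\tag{A.2}$$

The series of eq. 10 converges uniformly on $\mathcal C$, and $t^{a-Q}(\ln t)^j=\partial_a^jt^{a-Q}$. Eq. A.1, with $y=0$ and $b=a-Q$, then gives

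$$\langle\max(u-V,0)\rangle=\Gamma(Q)\sum_{a,j}c_{a,j}\frac{\partial^j}{\partial a^j}\left[\frac{u^{a+1}}{\Gamma(Q-a)\Gamma(a+2)}\right]\tag{A.3}$$

By the reflection formula, the gamma factor and its derivatives grow at most polynomially in $a$. The series may therefore be differentiated termwise for $0<u<1$. The second derivative of the left-hand side is the pdf of $V$, which proves eq. 14.

## Appendix B: Power sums of the zeros (eqs 25 and 26)

Let $\Phi$ be the Gegenbauer polynomial of degree $N$ with parameter $\delta$. If $N$ is even, we write $\Phi=f(w^2)$ and set $\varepsilon=1$, $D=N(N+\delta-1)$. If $N$ is odd, we write $\Phi=wf(w^2)$ and set $\varepsilon=3$, $D=(N-1)(N+\delta)$.

Let $y_j\in(0,1)$ be the zeros of $f$. By eq. 21, the function $g=f'/f=\sum_j1/(y-y_j)$ satisfies

$$4y(1-y)(g'+g^2)+2[\varepsilon(1-y)-\delta y]\,g+D=0\tag{B.1}$$

The first two orders of eq. B.1 at $y=1$ and at $y=0$ give

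$$X=\sum\frac1{1-y_j}=\frac D{2\delta},\qquad\sum\frac{y_j}{(1-y_j)^2}=\frac{2X^2+(\varepsilon-2)X}{\delta+2}\tag{B.2}$$

$$Y=\sum\frac1{y_j}=\frac{\delta X}\varepsilon,\qquad\sum\frac1{y_j^2}=\frac{2Y^2+(\delta+\varepsilon)Y}{\varepsilon+2}\tag{B.3}$$

These four sums are additive over the factors of eq. 22.

The product has simple zeros, so at most one factor is odd. If none were odd, the additivity of $X$ and $Y$ would give $kX=dX$, which is false. Hence exactly one factor is odd, and $N$ is odd. The same two sums then give

$$X=X_o+X_e,\qquad kX=d\,(X_o+3X_e)$$

Together with eq. B.2, this proves eq. 25.

Let $S$ be the sum of the squares of the values of $X$ for the even factors. The second sum of eq. B.2 gives

$$\frac{2X^2+X}{k+2}=\frac{2X_o^2+X_o+2S-X_e}{d+2}$$

The second sum of eq. B.3, multiplied by 45, gives

$$2k^2X^2+3k(k+3)X=2d^2X_o^2+3d(d+3)X_o+30d^2S+15d(d+1)X_e$$

After substituting $X_o$ and $X_e$ from eq. 25, these two relations become respectively

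$$20d^2S=(k-d)X\Big[5(5d-k)X+10d-\frac{10d^2(2X+1)}{k+2}\Big]\tag{B.4}$$

$$20d^2S=(k-d)X\,\big[(k+3d)X+2(k-d+2)\big]\tag{B.5}$$

Since $(k-d)X\ne0$, the two brackets are equal. Multiplying this equality by $(k+2)/2$ and collecting the terms in $X$ gives eq. 26.
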